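\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\ran}{r_{\mathrm{an}}}

\title{Prime twists of elliptic curves without $p$-adic integration}
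\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Kriz and Li for a prime twist of an elliptic curve with a rational point of order 2 to have analytic rank 0 or 1. The original proof rests on a congruence between logarithms of Heegner points, obtained from $p$-adic modular forms and Coleman integration. We obtain the congruence from an explicit rational function on a modular curve, using the N\'eron mapping property and the classical $q$-expansion principle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Silverman's conjecture}

Given an elliptic curve $E/\Q$ and a square-free integer $d$, write $E^{(d)}$ for the twist of $E$ by the character of $\Q(\sqrt d)$. The following prediction for prime $|d|$ is attributed to Silverman in \cite{Ono} and \cite{OS}.

\begin{conjecture}[Silverman]\label{conj:silverman}
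For every elliptic curve $E/\Q$, a positive proportion of primes $\ell$ have the property that one of the curves $E^{(\pm\ell)}$ has rank zero. The same holds with positive rank in place of rank zero.
\end{conjecture}

\begin{remark}
Ono \cite{Ono} and Ono--Skinner \cite{OS} proved the rank zero assertion for many curves. Prime twists of rank one have been constructed by the method of Heegner and Birch; see Monsky \cite{Mon}, Coates--Y.~Li--Tian--Zhai \cite{CLTZ} and Shu--Zhai \cite{SZ}.
\end{remark}

Kriz and Li \cite{KL} obtained further cases from a 2-adic criterion for a prime twist to have analytic rank at most one. This note gives a simpler proof of their criterion.

\subsection{Main results}

Let $N$ be the conductor of $E$ and $f=\sum a_n(E)q^n$ its newform. Fix a modular parametrization $\pi_E:X_0(N)\to E$ with $\pi_E(\infty)=0$, and define the invariant differential $\omega_E$ by $\pi_E^*\omega_E=f\,dq/q$. The formal integral of $\omega_E$ extends uniquely to a homomorphism $\log_{\omega_E}:E(\overline\Q_2)\to\overline\Q_2$.

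An imaginary quadratic field $K$ satisfies the \emph{Heegner hypothesis for $N$} if all primes dividing $N$ split in it. There is then an ideal $\fN$ with $\cO_K/\fN\cong\Z/N\Z$, and a Heegner point
$$P=\sum_{[\fa]\in\mathrm{Cl}(K)}\pi_E(\C/\fa,\ \fN^{-1}\fa/\fa)\in E(K).$$
Another choice of $\fN$ changes $P$ only by a sign and a torsion point \cite{Gro}. When 2 splits in $K$ we fix an embedding $K\subset\Q_2$. We write $\tilde E^{\mathrm{ns}}$ for the smooth locus of the reduction of $E$ at a prime, $\ran$ for the analytic rank and $w$ for the root number.

\begin{theorem}[{Kriz--Li \cite[Thm.~1.4]{KL}}]\label{thm:main}
Suppose that $E(\Q)[2]\neq0$, that $K$ satisfies the Heegner hypothesis for $2N$, and that
\begin{equation}\label{eq:star}
\frac{|\tilde E^{\mathrm{ns}}(\F_2)|}{2}\cdot\log_{\omega_E}P\notin2\Z_2.\tag{$\bigstar$}
\end{equation}
Let $\ell\nmid2N$ be a prime that splits in $K$ and satisfies $4\nmid|E(\F_\ell)|$. Let $d=\pm\ell$ be such that every odd prime $p\,\|\,N$ splits in $\Q(\sqrt d)$. Then $\ran(E^{(d)}/K)=1$. Consequently $\ran(E^{(d)}/\Q)$ is $0$ when $w(E^{(d)}/\Q)=+1$, and is $1$ when $w(E^{(d)}/\Q)=-1$.
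\end{theorem}

\begin{remark}
The statement in \cite{KL} also asks that $E(\Q)[2]\cong\Z/2\Z$ and that $E$ have no rational cyclic 4-isogeny. These conditions serve only to ensure that suitable primes $\ell$ exist.
\end{remark}

The same method determines when \eqref{eq:star} holds. This is not used in the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:star}
Suppose that $E(\Q)[2]\ne0$ and that $K$ satisfies the Heegner hypothesis for $2N$. Then \eqref{eq:star} holds if and only if $N$ is a power of $2$ and the coefficient of $X$ in the Hilbert class polynomial $H_K(X)$ is odd.
\end{proposition}

\begin{remark}
In particular, Theorem \ref{thm:main} concerns the twists of finitely many curves $E$. For $N$ a power of 2, a sufficient condition for \eqref{eq:star}, in terms of the 2-adic logarithm of an element of $K$, was already obtained from an Eisenstein congruence in \cite[Thm.~2.1, Rem.~2.3]{KLb}.
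\end{remark}

We also recover the application to Silverman's conjecture.

\begin{corollary}[{\cite[Thm.~1.7]{KL}}]\label{cor:silverman}
Let $E$ and $K$ be as in Theorem \ref{thm:main}, with $E(\Q)[2]\cong\Z/2\Z$, and put $E_0=E/E(\Q)[2]$. If $E$ has no rational cyclic $4$-isogeny and $\sqrt{-N}\notin\Q(E[2],E_0[2])$, then $E$ satisfies Conjecture \ref{conj:silverman}.
\end{corollary}

\subsection{Novelty of the proof}

As in \cite{KL}, we compare the Heegner points on $E$ and $E^{(d)}$ modulo 4. It is easy to see that the series
$$F=\sum_{(n,2\ell)=1}\frac{a_n(E)}{n}q^n$$
does not change modulo 4 under the twist. The whole difficulty is to pass from this congruence at the cusp to a congruence at CM points. For this step \cite{KL} quotes the main theorem of \cite{KLa}. Its proof realizes such a series as a $p$-adic modular form, by a limit of powers of the Atkin--Serre operator $\theta$. It then identifies the values of this form with logarithms by Coleman integration, as extended to bad reduction by Liu--Zhang--Zhang.

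We replace both steps by one formula. A linear combination of the maps $\tau\mapsto\pi_E(k\tau)$ gives a morphism $\Psi$ from a modular curve to $E$, whose formal logarithm at the cusp is $eF$ for some nonzero $e\in8\Z$. Let $t=-x/y$ be the parameter at the origin of $E$ and put
$$g=\frac{t\circ\Psi}{e}.$$
Modulo 2, the map $\Psi$ is zero near the cusp. It is therefore zero on the entire component through the cusp, which also contains the CM points. The rational function $g$ is then congruent modulo 4 to $F$ at the cusp, and to $e^{-1}\log\Psi$ at the CM points. No $p$-adic modular forms, rigid analysis or Galois representations occur, and neither the reduction type of $E$ at 2 nor the Manin constant matters. As in \cite{KL}, the Gross--Zagier formula finishes the proof.

Two other treatments of the comparison are close to ours. Kriz--Shen--Wu \cite{KSW} approach congruences of formal logarithms through Honda's theorem on the formal group of an $L$-series. Here the factor $e$ makes any such theorem unnecessary. Burungale--Tian \cite[Prop.~4.9]{BT}, in notes devoted to odd $p$, compare the $p$-adic modular form $\theta^{-1}f^{[p]}$ with elliptic logarithms by showing that the difference is constant on residue discs and killed by the operator $U$. We need neither this form nor the operators $\theta$ and $U$. We also make no use of the much deeper 2-converse theorem announced in \cite{OA}.

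\subsection{Acknowledgments}

The idea of working modulo 4 and the removal of Euler factors at CM points are due to Kriz and Li \cite{KL,KLa}. Extending a modular parametrization to the N\'eron model and expanding it along the cusp is the device used by Stevens \cite[Thm.~1.6]{Ste} and Edixhoven \cite[Prop.~2]{Edi} to prove that Manin constants are integers. Chi--Liu--Nie \cite{CLN} use it together with the connectedness of the special fibre considered below.

\section{Examples}

Proposition \ref{prop:star} lets one apply the criterion without computing a Heegner point.

\begin{example}
Take $E:y^2=x^3-2x$, of conductor 256, and $K=\Q(\sqrt{-7})$. Since $H_K(X)=X+3375$, condition \eqref{eq:star} holds, in agreement with the machine computation in \cite[\S2]{KL}. We have $\Q(E[2])=\Q(\sqrt2)$ and $\Q(E_0[2])=\Q(\sqrt{-2})$. A prime $\ell\equiv5\pmod8$ is inert in both fields, so $4\nmid|E(\F_\ell)|$ (see \S\ref{sec:silverman}). Hence
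$$\ran(E^{(\pm\ell)}/K)=1\quad\text{for }\ell\equiv5\pmod 8,\ \ \ell\equiv1,2,4\pmod7.$$
\end{example}

\begin{example}
Keep the same curve and take $K=\Q(\sqrt{-15})$. Now $H_K(X)=X^2+191025X-121287375$, so \eqref{eq:star} holds again, and
$$\ran(E^{(\pm\ell)}/K)=1\quad\text{for }\ell\equiv5\pmod 8,\ \ \ell\equiv1,2,4,8\pmod{15}.$$
\end{example}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Modular functions and CM points}\label{sec:setup}

We begin with some standard facts. Let $M>4$ be an even integer whose prime factors split in $K$. Extend $K\subset\Q_2$ to an embedding of $\overline\Q\subset\C$ into $\overline\Q_2$. Let $\cO$ be the valuation ring of $\overline\Q_2$, and let $\fp$ be the prime of $K$ that it determines.

Let $\cX$ be the modular curve $X_\mu(M)$ over the local ring $\Z_{(2)}$. It classifies generalized elliptic curves $A$ with an embedding $\mu_M\hookrightarrow A$, and its generic fibre is a model of $X_1(M)$. We use two of its properties (see \cite[Thm.~9.3.7, \S12.3]{DI} and \cite[proof of Lem.~6.1.6]{CES}).
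\begin{itemize}
\item The curve $\cX$ is smooth over $\Z_{(2)}$, and its special fibre $\cX_s$ is irreducible.
\item The Tate curve defines a section $\infty$, and the $q$-expansion identifies the completion of $\cX$ along it with $\operatorname{Spf}\Z_{(2)}[[q]]$.
\end{itemize}

Let $R$ be the ring of rational functions on $\cX$ that are regular at every point of $\cX_s$. A function $g\in R$ has an expansion $g(q)\in\Z_{(2)}[[q]]$, and takes values in $\cO$ on $\cX(\cO)$. The local ring of $\cX_s$ at the cusp embeds in $\F_2[[q]]$. So if $g(q)\equiv0\pmod2$, then $g$ vanishes on the integral curve $\cX_s$, and $g/2\in R$. Iterating gives the $q$-expansion principle:
\begin{equation}\label{eq:qexp}
g\in R,\quad g(q)\equiv0\pmod{2^m}\quad\Longrightarrow\quad g\in2^mR.
\end{equation}

Choose an ideal $\fM$ divisible by $\fp$ with $\cO_K/\fM\cong\Z/M\Z$. For each ideal class $[\fa]$, the CM curve $A=\C/\fa$ has good reduction over $\cO$, and $A[M]=A[\fM]\times A[\overline\fM]$. The ideal $\overline\fM$ is prime to $\fp$, so it contains an element acting invertibly on the Lie algebra of $A/\cO$. Thus $A[\overline\fM]$ is \'etale, hence isomorphic to $\Z/M\Z$, and the Weil pairing gives $A[\fM]\cong\mu_M$ over $\cO$. We fix such an isomorphism and obtain a point $x_\fa\in\cX(\cO)$. Put
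$$T(g)=\sum_{[\fa]\in\mathrm{Cl}(K)}g(x_\fa)\in\cO\qquad(g\in R).$$
By \eqref{eq:qexp}, \emph{the class of $T(g)$ modulo $2^m$ depends only on $g(q)$ modulo $2^m$.}

For $kN\mid M$, let $\delta_k:\cX_\Q\to X_0(N)$ be the map $\tau\mapsto k\tau$. It sends $(A,\mu_M)$ to $(A/\mu_k,\mu_{kN}/\mu_k)$. Write $\fm_k$ for the divisor of $\fM$ of norm $k$, and form $P$ with $\fN=\fm_N$; this does not affect \eqref{eq:star}. Then $\delta_k(x_\fa)=(\C/\fb,\fN^{-1}\fb/\fb)$ with $\fb=\fm_k^{-1}\fa$. Since $\fa\mapsto\fb$ permutes the ideal classes,
\begin{equation}\label{eq:trace}
\sum_{[\fa]}\pi_E(\delta_k(x_\fa))=P.
\end{equation}

\subsection{Logarithms of Heegner points modulo 4}

Put $\lambda_E(q)=\sum_{n\ge1}a_n(E)q^n/n$, so that $\pi_E^*\omega_E=d\lambda_E$.

\begin{proposition}\label{prop:key}
Let $E/\Q$ be any elliptic curve of conductor $N\mid M$. Let $r_k$, for $k\mid M/N$, be rational numbers such that $F=\sum_kr_k\lambda_E(q^k)$ lies in $\Z_{(2)}[[q]]$. Then there is a function $g\in R$ with
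$$g(q)\equiv F\pmod4,\qquad T(g)\equiv\Big(\sum_kr_k\Big)\log_{\omega_E}P\pmod4.$$
\end{proposition}

\begin{proof}
Take a minimal Weierstrass equation of $E$, with parameter $t=-x/y$ and invariant differential $\omega=c\,\omega_E$, where $c\in\Q^\times$. Choose an integer $b\ge1$ such that all the $br_k$ are integers and $e:=bc\in8\Z$. The logarithm and the exponential of the formal group $\hat E$ both have the shape $z+\sum_{i\ge2}c_iz^i/i!$ with $c_i\in\Z$ \cite[Prop.~IV.5.5]{AEC}. As $\ord_2(e^{i-1}/i!)\ge2(i-1)$, we have
\begin{equation}\label{eq:linear}
e^{-1}\exp_{\hat E}(ez)\equiv z\equiv e^{-1}\log_{\hat E}(ez)\pmod{4\Z_{(2)}[[z]]}.
\end{equation}

Using the group law of $E$, define
$$\Psi=\sum_k\,[br_k]\circ\pi_E\circ\delta_k:\ \cX_\Q\longrightarrow E.$$
Then $\Psi(\infty)=0$ and $\Psi^*\omega=e\,dF$. Hence $\log_{\hat E}((t\circ\Psi)(q))=eF$, and \eqref{eq:linear} gives
\begin{equation}\label{eq:cusp}
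(t\circ\Psi)(q)=\exp_{\hat E}(eF)\equiv eF\pmod{4e\,\Z_{(2)}[[q]]}.
\end{equation}

Since $\cX$ is smooth, $\Psi$ extends to a morphism from $\cX$ to the N\'eron model $\cE$ of $E$ over $\Z_{(2)}$. The identity component of $\cE$ is the smooth locus of the Weierstrass model \cite[Cor.~IV.9.1]{ATAEC}, so $t$ is a local equation for the zero section of $\cE$. The series \eqref{eq:cusp} is zero modulo 2. Thus $\Psi$ maps a neighbourhood of the cusp in $\cX_s$ to the origin. As $\cX_s$ is irreducible, \emph{$\Psi$ maps all of $\cX_s$ to the origin}. In particular $t\circ\Psi\in R$. By \eqref{eq:qexp} and \eqref{eq:cusp}, the function $g=(t\circ\Psi)/e$ lies in $R$, and $g(q)\equiv F\pmod4$.

It also follows that $\Psi(x_\fa)$ lies in the formal group, where its parameter is $e\,g(x_\fa)$. So \eqref{eq:linear} gives
$$b^{-1}\log_{\omega_E}\Psi(x_\fa)=e^{-1}\log_{\hat E}\big(e\,g(x_\fa)\big)\equiv g(x_\fa)\pmod{4\cO}.$$
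By \eqref{eq:trace} we have $\sum_{[\fa]}\Psi(x_\fa)=(\sum_kbr_k)P$. Summing over $[\fa]$ therefore proves the second congruence.
\end{proof}

We apply this to remove Euler factors. Write $L(E,s)=\prod_pQ_p(p^{-s})^{-1}$, where $Q_p(X)=1-a_p(E)X+pX^2$ for $p\nmid N$ and $Q_p(X)=1-a_p(E)X$ for $p\mid N$. In both cases $Q_p(1/p)=|\tilde E^{\mathrm{ns}}(\F_p)|/p$. For an even integer $D$ with $D^2N\mid M$, define the $r_k$ by
$$\sum_kr_kk^{-s}=\prod_{p\mid D}Q_p(p^{-1-s}).$$
Multiplying $L(E,s+1)$ by this expression deletes the terms whose index is not prime to $D$, and setting $s=0$ computes $\sum_kr_k$. The resulting $F$ has only odd denominators. So Proposition \ref{prop:key} provides $g\in R$ with
\begin{equation}\label{eq:depleted}
g(q)\equiv\sum_{(n,D)=1}\frac{a_n(E)}{n}q^n,\qquad T(g)\equiv\prod_{p\mid D}\frac{|\tilde E^{\mathrm{ns}}(\F_p)|}{p}\cdot\log_{\omega_E}P\pmod4.
\end{equation}

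\subsection{Proof of Theorem \ref{thm:main}}

Let $E'=E^{(d)}$, of conductor $N'$, and let $\chi$ be the character of $\Q(\sqrt d)$. Every prime factor of $N'$ divides $2\ell N$ and so splits in $K$. We may therefore take $D=2\ell$ and $M=D^2NN'$. Let $P'\in E'(K)$ be the Heegner point, and let $g,g'\in R$ satisfy \eqref{eq:depleted} for $E$ and $E'$ respectively.

For $p\nmid2\ell$, the Euler polynomial of $E'$ is $Q_p(\chi(p)X)$. It is congruent to $Q_p(X)$ modulo 4, because either $a_p(E)$ is even or $\chi(p)=1$:
\begin{itemize}
\item if $p\nmid N$, then $E(\Q)[2]$ injects into $E(\F_p)$, so $a_p(E)=p+1-|E(\F_p)|$ is even;
\item if $p\,\|\,N$, then $\chi(p)=1$ by hypothesis;
\item if $p^2\mid N$, then $a_p(E)=0$.
\end{itemize}
Thus $a_n(E)\equiv a_n(E')\pmod4$ for all $n$ prime to $2\ell$. Hence $g(q)\equiv g'(q)\pmod 4$, and so $T(g)\equiv T(g')\pmod4$. Explicitly,
$$\frac{|E(\F_\ell)|}{\ell}\cdot\frac{|\tilde E^{\mathrm{ns}}(\F_2)|}{2}\log_{\omega_E}P\equiv\prod_{p\mid2\ell}\frac{|\tilde E'^{\,\mathrm{ns}}(\F_p)|}{p}\cdot\log_{\omega_{E'}}P'\pmod4.$$
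The left side is not in $4\Z_2$, by \eqref{eq:star} and the condition $4\nmid|E(\F_\ell)|$. So $\log_{\omega_{E'}}P'\ne0$, and $P'$ has infinite order.

The field $K$ has odd discriminant and satisfies the Heegner hypothesis for $N'$. In this situation $L(E'/K,1)=0$, and $L'(E'/K,1)$ is a nonzero multiple of the canonical height of $P'$, by Gross--Zagier \cite[Thm.~I.6.3, \S V.2]{GZ}. Hence $\ran(E'/K)=1$. Finally, $L(E'/K,s)$ is the product of the entire $L$-functions of $E'$ and of its twist by $K$. So $\ran(E'/\Q)\le1$, and the root number gives its parity.\qed

\begin{remark}
Proposition \ref{prop:key} holds modulo $p^m$ for any prime $p$ that splits in $K$. One takes $p\mid M$, works over $\Z_{(p)}$ and chooses $e\in p^{m+1}\Z$; the proof is otherwise unchanged.
\end{remark}

\section{Proofs of Proposition \ref{prop:star} and Corollary \ref{cor:silverman}}

\subsection{Proof of Proposition \ref{prop:star}}

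Take $M=32N$ and let $g$ satisfy \eqref{eq:depleted} with $D=2$. Then \eqref{eq:star} says that $T(g)\not\equiv0\pmod2$. For odd $p$ we have
$$Q_p(X)\equiv(1-X)^{2-\nu_p}\pmod2,\qquad\nu_p=\min(2,\ord_pN).$$
The curve $E_1:y^2=x^3-x$ has conductor 32. Its Euler polynomial is 1 at the prime 2, and is congruent to $(1-X)^2\equiv1-X^2$ modulo 2 at every odd prime. Define $r_k$ by $\sum_kr_kk^{-s}=\prod_{p\ne2}(1-p^{-s})^{\nu_p}$. Comparing Euler products, we find
$$\lambda_{E_1}(q)\equiv\sum_{n\ge0}q^{(2n+1)^2},\qquad g(q)\equiv\sum_kr_k\lambda_{E_1}(q^k)\pmod2.$$
If $N$ has an odd prime factor, then $\sum_kr_k=0$. Proposition \ref{prop:key} for $E_1$, together with \eqref{eq:qexp}, then gives $T(g)\equiv0\pmod2$.

Suppose now that $N$ is a power of 2. Jacobi's identity for $\prod(1-q^n)^3$ shows that
$$\frac1j=\frac{\Delta}{E_4^3}\equiv q\prod_{n\ge1}(1-q^{8n})^3\equiv\sum_{n\ge0}q^{(2n+1)^2}\equiv g(q)\pmod2.$$
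In characteristic 2, an elliptic curve containing $\mu_2$ is ordinary, whereas $j=0$ is supersingular. So $1/j\in R$, and the algebraic integers $j(x_\fa)$ are units of $\cO$. These are the roots of $H_K$. Thus $H_K(0)$ is odd, and
$$T(g)\equiv T(1/j)=-H_K'(0)/H_K(0)\pmod 2.$$
This is nonzero modulo 2 exactly when $H_K'(0)$ is odd.\qed

\subsection{Proof of Corollary \ref{cor:silverman}}\label{sec:silverman}

We follow \cite[\S4]{KL}. By Proposition \ref{prop:star}, $N$ is a power of 2, so Theorem \ref{thm:main} puts no condition on the sign of $d$.

Let $\phi:E\to E_0$ be the quotient map. Over $\overline\Q$, and over $\overline\F_\ell$ for odd $\ell$, it matches the cyclic subgroups of order 4 containing $\ker\phi$ with the points of $E_0[2]$ outside $\phi(E[2])$, compatibly with the Galois action. Hence $\Q(E_0[2])$ is a quadratic field, as is $\Q(E[2])$. If an odd prime $\ell$ is inert in both, then $E(\F_\ell)$ has one point of order 2 and, by the same correspondence, none of order 4. So $4\nmid|E(\F_\ell)|$.

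Put $L=\Q(E[2],E_0[2])$. Some element of $\Gal(L/\Q)$ is nontrivial on both of these quadratic fields. The field $K$ is ramified at an odd prime and $L(\sqrt{-N})$ is not, so $K$, $L$ and $\Q(\sqrt{-N})$ are linearly disjoint. By Chebotarev's theorem, for each sign $\epsilon$ a positive proportion of primes $\ell$ split in $K$, are inert in $\Q(E[2])$ and $\Q(E_0[2])$, and satisfy $\left(\frac{-N}{\ell}\right)=\epsilon$. For such $\ell$, put $d=(-1)^{(\ell-1)/2}\ell$. This is a fundamental discriminant prime to $N$, so $w(E^{(d)}/\Q)=\epsilon\,w(E/\Q)$. By Theorem \ref{thm:main}, one choice of $\epsilon$ gives analytic rank 0 and the other gives analytic rank 1. An analytic rank at most one equals the Mordell--Weil rank \cite{GZ,Kol}, and the corollary follows.\qed

\end{document}
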